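# Planar Greedy Drawings are Spanners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every planar greedy drawing is a spanner, with stretch factor bounded by an absolute constant. Planarity cannot be dropped: with crossings, a greedy drawing on $n$ nodes can have stretch factor $\Omega(\sqrt{\log n}/\log\log n)$. We also show that the stretch factor of a greedy drawing, directed or not, is at most $\exp(O(\sqrt{\log n\log\log n}))$.

## 1 Introduction

Let $G$ be a graph drawn with straight edges on a set $V$ of $n$ points in the plane, called *nodes*. Edges are weighted by their Euclidean lengths, and $d(a,b)$ is the length of a shortest path from $a$ to $b$. The *stretch factor* of $G$ is the maximum of $d(a,b)/|ab|$ over distinct nodes. The members of a class are *spanners* if their stretch factors have a common upper bound.

The drawing is *greedy* if, for any distinct nodes $a$ and $b$, some neighbor $c$ of $a$ satisfies $|cb|<|ab|$. It is *planar* if edges meet only at common endpoints and no node lies inside an edge. Graphs are undirected except in the appendix.

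Greedy drawings come from geometric routing [14], and are known as navigable graphs in nearest neighbor search. Every 3-connected planar graph has a planar greedy drawing [7]. Delaunay triangulations are greedy [4] and are spanners [9], although the routes found by greedy forwarding in them can be arbitrarily long [4].

Does the greedy property force short paths to exist? Chávez et al. [6] claimed a stretch factor of $2\pi+1$ for their half-space proximal graph, a directed greedy drawing. Bose et al. [2] found a gap in the proof and left the question open. Ruiz and Chávez [16] raised the question for all greedy graphs. Their argument for Euclidean space rescales rational coordinates to integers, and gives no constant independent of the point set. In graph drawing, constant bounds are known for the more restrictive self-approaching and increasing-chord drawings [10, 15]. Greedy drawings are described there as possibly having unbounded stretch [1, 13], but we know of no earlier construction showing this in the plane.

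We settle the question for greedy drawings, and the answer depends on crossings. Planar greedy drawings are spanners (Theorem 1), and general ones are not (Theorem 2). We also give what appears to be the first subpolynomial upper bound for general greedy drawings, including half-space proximal graphs (Theorem 3).

The plan for Theorem 1 comes from the proof by Bose, Damian, Douïeb, O'Rourke, Seamone, Smid and Wuhrer [3] that the Yao graph $Y_4$ is a spanner. They span the edges of a simpler Yao graph one at a time. The empty region beside such an edge forces certain paths to meet, and what remains is passed to a pair of nodes at a smaller scale. Their paths are monotone, hence short. Greedy paths need not be short, so we use them only as barriers and bound lengths by a separate argument.

Section 2 shows that nodes that are close within a face are close in the graph. Section 3 uses this to span Yao edges and proves Theorem 1. Section 4 treats drawings with crossings, and the appendix proves the general upper bound.

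## 2 Greedy Drawings: Within a Face

In this section and the next, $G$ is a planar greedy drawing. Our goal is Lemma 3, which gives $G$ the good polygon property of Das and Joseph [8]. We start with some notation.

Let $D[a,r]$ be the closed disk with center $a$ and radius $r$. The *lune* of $p$ and $q$ is $L(p,q)=D[p,|pq|]\cap D[q,|pq|]$. For each ordered pair of nodes, fix a path $\mathcal P(a\to b)$ along which the distance to $b$ decreases at every node. This path is simple and lies in $D[b,|ab|]$, so its edges have length at most $2|ab|$.

A vertex of a simple polygon is *convex* if its interior angle is less than $\pi$. A *diagonal* joins two vertices and otherwise lies in the interior. We need two elementary facts.

**Proposition 1.** *Let $v$ be a convex vertex, with neighbors $u$ and $w$, of a simple polygon $Q\ne\triangle uvw$. Either $uw$ is a diagonal, or there is a diagonal $vr$ where $r\in\triangle uvw$ is not convex.*

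If the closed triangle contains no other vertex, then $uw$ is a diagonal. Otherwise, let $r$ be such a vertex farthest from the line $uw$. The part of the triangle between $v$ and the parallel to $uw$ through $r$ lies in $Q$, which gives both claims about $r$.

**Proposition 2.** *A simple polygon with $k$ convex vertices, contained in a disk of radius $D$, has perimeter at most $2\pi kD$.*

This is Chakerian's argument [5]. Put the origin at the center of the disk, and let $t_i$ be the unit direction of the edge $v_iv_{i+1}$. The perimeter equals $\sum_i\langle v_i,t_{i-1}-t_i\rangle$, which is at most $D$ times the total absolute turning. The convex vertices turn by less than $\pi k$ in total, and the other vertices turn by less than that.

Now let $Q$ be a simple polygon with a distinguished edge $xz$, its *base*. The *pocket* of a diagonal is the part of $Q$ it cuts off that does not contain the base. The pocket of the base is $Q$. The next lemma is a one-sided relative of the bounds in [10, 15].

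**Lemma 1.** *Suppose that, whenever $pq$ is a diagonal or the base, the pocket of $pq$ lies in $L(p,q)$. Then the boundary chain $\Pi$ from $x$ to $z$ complementary to the base has length at most $4|xz|$.*

**Proof.** Let $y\in Q$ be a point other than a vertex. Let $\omega(y)$ be the angle at $y$ between the shortest paths in $Q$ from $y$ to $x$ and to $z$. Shortest paths in a simple polygon are unique and bend only at vertices, so $\omega$ is continuous on $Q$ minus its vertices.

Suppose $0<\omega(y)<\pi$, and let $p$ and $q$ be the first vertices on the two paths. The paths and the base bound a funnel in $Q$, whose only convex vertices are $y$, $x$ and $z$ [12]. Its two sides bend away from each other, so $\triangle ypq$ lies in the funnel. Thus $pq$ is a diagonal or the base, and $y$ is in its pocket. Since $y\in L(p,q)$, the side $pq$ is a longest side of $\triangle ypq$, and so $\omega(y)\ge\pi/3$.

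Therefore $\omega$ takes no value in $(0,\pi/3)$. It equals $\pi$ on the base and its domain is connected, so $\omega\ge\pi/3$ everywhere.

Now move $y$ along $\Pi$ from $x$ to $z$ at unit speed. Let $g_x(y)$ and $g_z(y)$ be the lengths of the two shortest paths. Let $\alpha$ be the angle between the path to $x$ and the backward direction of $\Pi$. Let $\alpha'$ be the angle between the path to $z$ and the forward direction. The paths do not cross, so $\alpha+\alpha'=\pi-\omega\le2\pi/3$. At all but finitely many points,
$$(g_x-g_z)'=\cos\alpha+\cos\alpha'=2\cos\frac{\alpha+\alpha'}2\cos\frac{\alpha-\alpha'}2\ge\frac12 .$$
The function $g_x-g_z$ increases by $2|xz|$ in total, and the lemma follows. ∎

The next lemma allows long edges to cross the base. This freedom will be needed in Section 3.

**Lemma 2.** *Let $\beta$ be a simple polygonal arc of at most three segments joining nodes $x$ and $z$. Let $D$ be its diameter, and let $0<\delta\le D/5$. Suppose that*

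*(a) $\mathcal P(x\to z)$ meets $\beta$ only at $x$ and $z$, and the polygon they bound is convex at the inner corners of $\beta$;*

*(b) no edge of length at most $4\delta$ meets $\beta$ at a point other than $x$ and $z$.*

*Then $d(x,z)=O(D^5/\delta^4)$.*

**Proof.** Consider the simple paths of $G$ from $x$ to $z$ that lie in the polygon from (a) and meet $\beta$ only at $x$ and $z$. Choose one, $\Pi$, for which the polygon $Q$ bounded by $\Pi$ and $\beta$ has least area. Then $Q\subseteq D[z,D]$, and $Q$ is convex at the inner corners of $\beta$.

Call a diagonal *nodal* if both its ends are nodes of $\Pi$. Its pocket is the part it cuts off that does not contain $\beta$. We first establish two claims for nodes $p,q$ of $\Pi$ with $|pq|\le2\delta$.

*(i) The path $\mathcal P(p\to q)$ avoids the interior of $Q$.*

Otherwise, some part of it runs through the interior between two boundary points. Its edges have length at most $4\delta$, so by (b) these points are on $\Pi$. By planarity they are nodes. Rerouting $\Pi$ along this part decreases the area, a contradiction.

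*(ii) If $pq$ is a diagonal, its pocket lies in $L(p,q)$.*

By (i), $pq$ and $\mathcal P(p\to q)$ form a simple closed curve in $D[q,|pq|]$. The interiors of the two parts of $Q$ are disjoint from this curve and lie on opposite sides of it. So one part lies in the disk. It is not the part containing $\beta$, because the disk has diameter at most $4\delta<D$. Exchanging $p$ and $q$ completes the claim.

Now repeatedly cut off the pocket of a nodal diagonal of length at most $\delta$, until there is none. Let $Q'$ be the remaining polygon. Each edge of $Q'$ outside $\beta$ is an edge of $\Pi$ or a nodal diagonal $pq$ of length at most $\delta$. In the second case, the pocket of $pq$ has diameter at most $2\delta$, so (ii) applies to all its diagonals. By Lemma 1, the part of $\Pi$ between $p$ and $q$ has length at most $4|pq|$. Hence
$$|\Pi|\le4\cdot\operatorname{perimeter}(Q'). \tag{1}$$

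Call an edge of $Q'$ *long* if it is not part of $\beta$ and has length at least $\delta/2$. Every convex vertex of $Q'$ outside $\beta$ is incident to a long edge. Otherwise Proposition 1 gives a diagonal shorter than $\delta$, and it is nodal because the inner corners of $\beta$ are convex.

It remains to count long edges. Orient them with $Q'$ on the left, and divide the plane into square cells of diameter $\delta/20$. Suppose two long edges $uv$ and $u'v'$ have $u,u'$ in one cell and $v,v'$ in one cell. Form a closed curve from these edges and the paths $\mathcal P(u\to u')$ and $\mathcal P(v\to v')$. By (i), it avoids the interior of $Q'$.

The two paths stay within $\delta/10$ of $u$ and $v$, respectively. So the perpendicular bisector of $uv$ meets the curve exactly twice, once in each long edge. Along the bisector, the winding number is $\pm1$ between these two points and $0$ elsewhere. The two oriented edges cross the bisector in the same direction, and $Q'$ lies immediately to the left of both. Its interior therefore contains points with different winding numbers, which is impossible because it is connected.

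So each ordered pair of cells accounts for at most one long edge, and $Q'$ has $O(D^4/\delta^4)$ convex vertices. Proposition 2 and (1) finish the proof. ∎

**Lemma 3.** *If nodes $x$ and $z$ are joined by a curve of length $\ell$ whose interior lies in a face of $G$, then $d(x,z)=O(\ell)$.*

**Proof.** Pull the curve taut within the face. This gives a polygonal chain of length at most $\ell$ that bends only at nodes. Split it at every node it passes through. Each link $pq$ is then an edge of $G$, or its interior meets no edge. In the latter case, Lemma 2 with $\beta=pq$ and $\delta=|pq|/5$ gives $d(p,q)=O(|pq|)$. ∎

## 3 Yao Edges and Planar Greedy Drawings

Call a pair of nodes $a,b$ *exposed* if one of the two closed isosceles triangles with base $ab$ and base angles $\pi/12$ contains no other node. The Yao edges used in Theorem 1 are exposed, but many edges of $G$ may cross them. We span such a pair except for two short pieces, which are left to the recursion.

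**Lemma 4.** *There is an absolute constant $C$ such that, for every exposed pair $a,b$, there are nodes $a',b'$ with*
$$|aa'|\le|ab|/4,\qquad |bb'|\le|ab|/4,\qquad d(a',b')\le C|ab|.$$

**Proof.** Assume that $ab$ is horizontal, has length $1$, is not an edge, and has its empty triangle below it. Since $\sin(\pi/12)>1/4$, we have the following.

(∗) A node below the line $ab$, at distance at least $\rho$ from both $a$ and $b$, is at distance more than $\rho/4$ from the segment $ab$.

No node lies inside $ab$, so every edge that meets the open segment crosses it. Let these edges be $e_1,\dots,e_k$, in order from $a$ to $b$, with crossing points $X_1,\dots,X_k$. Put $e_0=X_0=a$ and $e_{k+1}=X_{k+1}=b$.

Let $s$ be the largest index such that $e_s$ has an endpoint $a'$ within distance $1/4$ of $a$. Let $t\ge s$ be the smallest index such that $e_t$ has an endpoint $b'$ within distance $1/4$ of $b$. If $s=t$, then $a'b'$ is an edge of length at most $3/2$ and we are done. So assume $s<t$.

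For $s<i<t$, both endpoints of $e_i$ are farther than $1/4$ from $a$ and from $b$. By (∗),
$$|e_i|>1/16\qquad(s<i<t). \tag{2}$$
Each such $e_i$ has an endpoint $p_i$ in $D[b,1]$. Otherwise $e_i$ would separate $a$ from $b$ in this disk, and $\mathcal P(a\to b)$ would cross it. Put $p_s=a'$ and $p_t=b'$. We use two kinds of move.

**Move 1: from $p_i$ to $p_{i+1}$, for $s\le i<t$.** The arc $p_iX_iX_{i+1}p_{i+1}$ has length less than $6$. A small shift puts its interior in the face containing the open segment $X_iX_{i+1}$. By Lemma 3, $d(p_i,p_{i+1})=O(1)$.

**Move 2: from $p_i$ to $p_j$, for $s<i<j<t$, when these nodes are on the same side of the line $ab$ and $|p_ip_j|\le1/100$.** We may assume $p_i\ne p_j$. Let $\beta$ be the arc $p_iX_iX_jp_j$. It is simple and has diameter $D\le2$. We apply Lemma 2 with $\delta=\min\{1/100,D/5\}$.

The only edges meeting $\beta$ away from its endpoints are $e_i,\dots,e_j$. By (2), condition (b) holds. The path $\Gamma=\mathcal P(p_i\to p_j)$ lies in $D[p_j,1/100]$, so its edges have length at most $1/50$. It therefore meets $\beta$ only at $p_i$ and $p_j$. Its nodes are at distance at least $0.24$ from $a$ and $b$, so by (∗) it misses the whole segment $ab$.

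It remains to check the corners of the polygon bounded by $\beta$ and $\Gamma$. Replacing $\Gamma$ by the segment $p_ip_j$ does not change the winding number around $a$. The resulting curve lies in a closed half-plane whose boundary contains $a$, so this winding number is zero. Thus the segment $aX_i$ lies outside the polygon, except for $X_i$. It reaches $X_i$ through the reflex angle formed by $X_ip_i$ and $X_iX_j$, so the polygon is convex at $X_i$. The same argument with $b$ handles $X_j$.

Condition (a) therefore holds. Since $D/\delta\le200$, we obtain $d(p_i,p_j)=O(1)$.

To combine the moves, divide $D[b,1]$ into $O(1)$ cells of diameter at most $1/100$. Group the indices $s<i<t$ by the cell of $p_i$ and by its side of the line $ab$. Start from $p_s$ with Move 1. From each index less than $t$ that we reach, use Move 2 to go to the last index of its group, and then use Move 1. No group is entered twice, so we reach $p_t$ after $O(1)$ moves. ∎

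The main theorem now follows from one step of the usual induction for Yao graphs.

**Theorem 1.** *Every planar greedy drawing has stretch factor at most $5C$, where $C$ is the absolute constant of Lemma 4.*

**Proof.** Let the stretch factor be $T$, attained by the pair $a,b$. Consider the closed cone with apex $a$, axis $ab$ and half-angle $\pi/12$. Let $c\ne a$ be a node in this cone nearest to $a$.

On one side of $ac$ the cone extends by at least $\pi/12$, so the pair $a,c$ is exposed. By Lemma 4,
$$d(a,c)\le C|ac|+T|ac|/2 .$$
Comparing $c$ with the point of $ab$ at distance $|ac|$ from $a$ gives
$$|cb|\le|ab|-\bigl(1-2\sin(\pi/24)\bigr)|ac|\le|ab|-0.7|ac| .$$
Hence
$$T|ab|\le d(a,c)+d(c,b)\le T|ab|+(C-0.2\,T)|ac|,$$
and $T\le5C$. ∎

## 4 Greedy Drawings: With Crossings

We now show that Theorem 1 fails without planarity. The point set is a thin version of the recursive diamonds familiar from metric embeddings (see, for example, [11]).

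Fix a small $\theta>0$; asymptotic notation refers to $\theta\to0$. Put $\delta=\theta^2/16$ and $N=\lceil\theta^{-12}\rceil$.

A *wire* of level $0$ from $p$ to $q$ is the segment $pq$. A wire of level $k\ge1$ is built in three steps.

1. Keep the first and last $\delta$-fraction of $pq$, called its *ends*.
2. Replace the rest by a chain of $N$ congruent rhombi, with long diagonals on $pq$ and sides at angle $\theta$ to $pq$.
3. Replace each side of each rhombus by a wire of level $k-1$, directed towards $q$. These wires are its *children*.

The line $pq$ is the *axis* of the wire $W$. Heights $h(\cdot)$ in $W$ are measured along the axis, and $|W|=|pq|$. The closed part between the two ends is the *core*; a wire of level $0$ has an empty core. The ends and the rhombus sides on one side of the axis form a polygonal line, called a *track*.

All forward routes through a wire of level $k$ have the same length $T_k|W|$, where
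$$T_0=1,\qquad T_k=2\delta+(1-2\delta)\,T_{k-1}/\cos\theta\ \ge\ (1+\theta^2/4)\,T_{k-1}.$$
Let $K$ be the first level with $T_K\ge1/\theta$. Then $K=O(\theta^{-2}\log(1/\theta))$.

Take a wire of level $K$ from $a$ to $b$, with $|ab|=1$. Divide each of its segments into $N$ equal parts, and let $V$ consist of all division points, including segment endpoints. Let $f(x)$ be the length of a forward route from $a$ to $x$. Define $G$ by joining $x$ and $y$ whenever
$$|f(x)-f(y)|\le12\,|xy| .$$
In particular, consecutive nodes on a segment are adjacent.

Every wire $W$ in the construction has two properties.

**W1.** It lies within distance $\theta^{10}|W|$ of its axis.

**W2.** For $y,y'\in W$, we have $|f(y)-f(y')|\le(2/\theta)\,|h(y)-h(y')|+\theta^{10}|W|$.

Property W1 follows by induction, since children have size at most $|W|/N$. For W2, note that $f$ differs by $O(|W|/(N\theta))$ from a piecewise linear function of height. Its slope is $1$ on the ends and $T_{k-1}/\cos\theta\le2/\theta$ on the core.

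**Lemma 5.** *$G$ is greedy.*

**Proof.** Let $x\ne z$ be nodes, and let $W$ be a smallest wire containing both. If $W$ has level $0$, step along it towards $z$. If $x$ and $z$ lie strictly on opposite sides of the axis, take the mirror image of $x$ in the axis. It has the same value of $f$ and is closer to $z$.

So assume that $x$ and $z$ lie on the same side, and by symmetry that $z$ is higher. No child contains both. Either both lie on one track, or one lies in the core of a child $A$ and $|xz|\ge\delta|A|/2$. By W1, the direction from $x$ to $z$ is within $\theta+o(\theta)$ of the upward axis of $W$. We distinguish three cases.

**Case 1:** $x$ is not in the core of a child. Let $x'$ be the next node up the track on the side of $z$. Either $x'=z$, or both $xx'$ and $x'z$ point within $2\theta$ of the upward axis. So $x'$ is closer to $z$.

In the other two cases, $x$ is in the core of a child $A$. Then $|xz|\ge\delta|A|/2$, and the direction from $x$ to $z$ is within $2\theta+o(\theta)$ of the upward axis of $A$. From now on heights are measured in $A$.

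**Case 2:** $x$ is not in the core of a child of $A$. Step to the next node up a track of $A$. The step has length at most $|A|/N$ and is within $\theta$ of the axis, so it brings us closer to $z$.

**Case 3:** $x$ is in the core of a child $B$ of $A$. Let $x^*$ be the mirror image of $x$ in the axis of $A$, and let $w=|xx^*|$. Then $\theta\delta|B|\le w\le3\theta|B|$, and the top of the rhombus containing $x$ is at least $w/(3\theta)$ above $x$. On the same half of this rhombus as $x^*$, choose a node $x'$ with
$$h(x')=h(x)+5\theta w+O(\theta^{10}|B|).$$
We have $|xx'|=(1+o(1))w$. Applying W2 to at most two children of $A$ gives
$$|f(x')-f(x)|=|f(x')-f(x^*)|\le(10+o(1))\,w,$$
so $xx'$ is an edge. It rises at an angle of $(5+o(1))\theta$ above the perpendicular to the axis. Hence $\angle x'xz\le\pi/2-2\theta$. Finally,
$$|xx'|\le4\theta|A|/N<2|xz|\sin2\theta,$$
so the law of cosines gives $|x'z|<|xz|$. ∎

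**Theorem 2.** *For infinitely many $n$, there is a greedy drawing on $n$ nodes with stretch factor $\Omega(\sqrt{\log n}/\log\log n)$.*

**Proof.** Along any edge of $G$, the function $f$ changes by at most $12$ times the length of the edge. Hence $d(a,b)\ge T_K/12\ge1/(12\theta)$. Also $n=O(N(4N)^K)$, so $\log n=O(\theta^{-2}\log^2(1/\theta))$. The theorem follows from Lemma 5. ∎

The greedy condition consists of finitely many strict inequalities, so a small perturbation puts these examples in general position.

## 5 Conclusion

Greedy drawings are spanners when they have no crossings, and need not be spanners otherwise. The constant in Theorem 1 is very large, and we have not tried to reduce it. Determining its best value is a natural next problem.

For drawings with crossings, a gap remains between Theorems 2 and 3, and we expect the true worst case to be polylogarithmic. Our results do not decide whether the undirected half-space proximal graph in the plane, whose edges may cross, is a spanner.

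## 6 Appendix: An Upper Bound for All Greedy Drawings

Here $G$ may have crossings and may be directed. In the directed case, the closer neighbor in the definition must be an out-neighbor, and $d$ denotes directed distance. The idea of sweeping around the destination is from [6]. We replace exact rays by narrow sectors and account for the resulting error.

The *disk* of an ordered pair $(x,y)$ is $D[y,2|xy|]$, and its *weight* is the number of nodes in that disk. Let $\tau(m)$ be the maximum of $d(x,y)/|xy|$ over pairs of weight at most $m$, or $0$ if there are none.

**Lemma 6.** *There is an absolute constant $c$ such that, for all sufficiently small $\lambda>0$ and all $m$,*
$$\tau(m)\le(1+c\lambda)\,\tau(m/2)+c\,\tau(\lambda m)+c\lambda^{-4}.$$

**Proof.** Let $(a,b)$ have weight at most $m$, with $|ab|=1$. Divide $D[b,1]$ into the central cell $D[b,1/100]$ and $99$ annuli of width $1/100$. Divide each annulus into sectors of angle between $\lambda^4/2$ and $\lambda^4$. There are $O(\lambda^{-4})$ cells.

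Follow $\mathcal P(a\to b)$ as follows. From the current node $p$, skip to the last node $p'$ of the path in the same cell, and then take the next edge, if any. No cell is entered twice, so the edges taken have total length $O(\lambda^{-4})$.

Call $(p,p')$ a *skip*, and let $h=|pb|-|p'b|$ be its *drop*. The radial intervals of the skips have disjoint interiors, so the drops sum to at most $1$. A skip in the central cell has length $h$, and any other has length at most $\sqrt{h^2+\lambda^8}$. Thus every skip has length at most $1/50$. Its disk lies in $D[b,2]$, so its weight is at most $m$.

Call a skip *long* if it is central or has $h\ge\lambda^3$. Long skips have total length at most $1+\lambda^2$. Those of weight more than $m/2$ have pairwise intersecting disks. Their radial intervals therefore lie in an interval of length $1/5$, and their total length is at most $1/4$. So long skips contribute at most
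$$\tfrac14\,\tau(m)+\left(\tfrac34+\lambda^2\right)\tau(m/2).$$

The remaining skips have total length at most $\sum(h+\lambda^4)=O(1)$. Each has length at most $2\lambda^3$, and they lie in distinct sectors of width $\Omega(\lambda^4)$. So each node lies in $O(1/\lambda)$ of their disks, and their weights sum to $O(m/\lambda)$. Only $O(\lambda^{-2})$ of them have weight more than $\lambda m$, and these have total length $O(\lambda)$. The remaining skips thus contribute $O(\lambda)\tau(m)+O(1)\tau(\lambda m)$.

Add these bounds, choose $(a,b)$ to attain $\tau(m)$, and solve for $\tau(m)$. ∎

**Theorem 3.** *Every greedy drawing on $n$ nodes, directed or undirected, has stretch factor at most $\exp(O(\sqrt{\log n\log\log n}))$.*

**Proof.** Let $J$ be a sufficiently large integer, and put $\lambda=2^{-J}$ and $\mu=J^{2/J}$. We claim that $\tau(2^j)\le32^J\mu^j$ for every integer $j$. For $j\le0$ the left side is zero. For $j\ge1$, Lemma 6 and induction give
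$$\frac{\tau(2^j)}{32^J\mu^j}\le\frac{1+c2^{-J}}{\mu}+\frac c{J^2}+c2^{-J}\le1,$$
where the last step uses $1/\mu\le1-(\ln J)/J$. Now take $j=\lceil\log_2n\rceil$ and $J=\Theta(\sqrt{j\log j})$. ∎
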